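# Finitely many plane waves at a fixed frequency determine a Dirichlet diffraction grating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a periodic Dirichlet curve in the plane from near-field data at one wave number $k$. Xu, Hu, Zhang and Zhang proved that infinitely many incident directions determine a smooth curve, and asked for a version with finitely many. We show that if the curve has height at most $H$ and an unknown period at most $L$, then any $N>kH(4+3kL)$ distinct directions determine it, from phased or phaseless data. The curve only has to be continuous and free of self-intersections. Flat gratings show that linear growth in $H$ is necessary. If the period $L$ is known, an explicit set of at most $2kH+k\sqrt{2HL/\pi}+3$ directions suffices. With no a priori information, two directions suffice once countably many angles are excluded. The proof turns Dirichlet solutions into solutions of a Dirac equation on a doubled domain and estimates their quaternionic Wronskians.

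**Key words.** uniqueness, diffraction grating, Dirichlet boundary condition, phaseless data, periodic waveguide

**AMS subject classifications.** 35R30, 78A46, 35P15

## 1. Introduction

In TE polarization, diffraction by a perfectly conducting grating reduces to a Dirichlet problem for the Helmholtz equation above a periodic curve in the plane. The inverse problem is to find the curve from the field measured above it. This paper asks how many incident directions are needed when the frequency is fixed.

A *periodic curve* with period $L>0$ is the image $\Gamma$ of a continuous injective map $\gamma:\mathbb R\to\mathbb R^2$ with $\gamma(t+1)=\gamma(t)+(L,0)$. No smoothness is assumed, and $\Gamma$ need not be a graph. Let $\Omega$ be the component of $\mathbb R^2\setminus\Gamma$ above $\Gamma$. Fix $k>0$. The incident wave with angle $\theta\in(-\pi/2,\pi/2)$ is
$$u^i(x)=e^{i\alpha x_1-i\beta x_2},\qquad \alpha=k\sin\theta,\quad \beta=k\cos\theta .$$
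A *total field* is a function $u=u(\cdot\,;\theta)\in C^2(\Omega)\cap C(\overline\Omega)$ such that
$$\Delta u+k^2u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,\qquad u(x_1+L,x_2)=e^{i\alpha L}u(x),\tag{1.1}$$
and such that, above the highest point of $\Gamma$, it has the Rayleigh expansion
$$u=u^i+\sum_{\nu\in\mathbb Z}A_\nu e^{i\alpha_\nu x_1+i\beta_\nu x_2},\qquad \alpha_\nu=\alpha+\frac{2\pi\nu}{L},\quad \beta_\nu=\sqrt{k^2-\alpha_\nu^2}.\tag{1.2}$$
Here $\operatorname{Re}\beta_\nu\ge0$ and $\operatorname{Im}\beta_\nu\ge0$. For Lipschitz curves a total field exists for every angle, but it need not be unique [10, 16]. Our results hold for any choice of total fields. For two curves $\Gamma^{(1)},\Gamma^{(2)}$ we denote the domains by $\Omega_1,\Omega_2$ and the total fields by $u_1,u_2$.

**Theorem 1.1.** *Let $\Gamma^{(1)}$ and $\Gamma^{(2)}$ be periodic curves in a horizontal strip of height $H$, with periods $L_1,L_2\le L$. Let $\theta_1,\dots,\theta_N$ be distinct angles, where*
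$$N>kH(4+3kL).\tag{1.3}$$
*Then $\Gamma^{(1)}=\Gamma^{(2)}$ under either of the following assumptions.*

*(a) For all $s\le N$, $u_1(\cdot\,;\theta_s)=u_2(\cdot\,;\theta_s)$ on a horizontal segment above both curves.*

*(b) For all $s\le N$, $|u_1(\cdot\,;\theta_s)|=|u_2(\cdot\,;\theta_s)|$ on a nonempty open set $\mathcal D\subset\Omega_1\cap\Omega_2$.*

For fixed $k$ and $L$, the order of (1.3) in $H$ is optimal. The lines $x_2=0$ and $x_2=H$ share the total field $-2ie^{i\alpha x_1}\sin\beta x_2$ whenever $kH\cos\theta\in\pi\mathbb Z$, and there are at least $2kH/\pi-2$ such angles. The dependence on $L$ improves if the angles can be chosen.

**Theorem 1.2.** *Suppose that both curves in Theorem 1.1 have a period $\Lambda$, and that $k\sin\theta_s\in(2\pi/\Lambda)\mathbb Z$ for all $s$. Then (1.3) can be replaced by*
$$N^2>1+2k^2H\Lambda/\pi.\tag{1.4}$$
*In particular, given $k,H,L$, there is an explicit set of at most $2kH+k\sqrt{2HL/\pi}+3$ angles that distinguishes any two curves of period $L$ in a strip of height $H$.*

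The last theorem needs no bound on the height or the period.

**Theorem 1.3.** *Fix a periodic curve $\Gamma$, total fields for it, and an angle $\theta_1$. For all but countably many $\theta_2$, no other periodic curve has the same data as $\Gamma$, in the sense of (a), for both $\theta_1$ and $\theta_2$.*

The number two cannot be lowered, because one angle never determines a flat grating.

The closest earlier result is due to Xu, Hu, Zhang and Zhang [16, Theorem 1.1]. They use infinitely many angles and assume that the curves are analytic or are graphs of $C^3$ functions. Theorem 1.1 contains their theorem and removes the regularity assumption. It also answers the question at the end of [16, Section 4], which asks for a periodic analogue of the Colton–Sleeman theorem [3] for bounded obstacles.

Other uniqueness results use different data or a restricted class of profiles:

- Kirsch [11] uses all quasi-periodic incident waves with one phase shift, including evanescent ones.
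- Hettlich and Kirsch [7] use one direction and finitely many frequencies, given a bound on the height.
- Elschner and Hu [5] find the minimal number of plane waves for polygonal profiles.
- Hu and Kirsch [10] use finitely many waves to recover a local defect of a known grating.

For bounded obstacles, H. Liu showed that a random direction almost surely distinguishes a fixed pair; see the account in [12]. In Theorem 1.3 one exceptional set serves for all competing curves.

Like [3, 7, 16], we start from Schiffer's idea. Equal data make the total fields Dirichlet solutions in a region between the curves, and one has to count such solutions. If the region is a periodic waveguide, different angles give different phase shifts. In [16] this is handled by the absence of flat dispersion curves [15], which needs regularity and gives no bound on the count. We prove an explicit bound in terms of the area of a period cell.

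Our main tool comes from surface theory. Lemma 3.1 is the local form of the quaternionic Plücker formula of Ferus, Leschke, Pedit and Pinkall [6]. The proof by repeated Darboux transformations, and the extension to square-integrable potentials, are in Schmidt [14] and Ogilvie and Schmidt [13]. For a single function the inequality is of the type used by Dong [4]. We add a doubling construction that brings Dirichlet solutions into this setting, and a growth argument that treats solutions with different phase shifts together.

Section 2 constructs the region between the curves, and Section 3 develops the Wronskian estimates. Sections 4 and 5 treat phased and phaseless data. Section 6 states what remains open.

## 2. Preliminary lemmata

The first lemma is [16, Lemma 2.2].

**Lemma 2.1.** *Total fields with distinct angles are linearly independent on every nonempty open subset of $\Omega$.*

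*Proof.* By analyticity, a relation $\sum c_su(\cdot\,;\theta_s)=0$ on an open set holds throughout $\Omega$. Divide it by the incident wave with angle $\theta_r$ and average over $[0,T]\times[T,2T]$. By (1.2), the average tends to $c_r$ as $T\to\infty$. ∎

We shall count solutions of $\Delta u+k^2u=0$ in simply connected domains $D$ of two kinds.

**Case (i).** $D$ has finite area. A *Dirichlet solution* is a solution in $H_0^1(D)$.

**Case (ii).** $D$ lies in a horizontal strip and $D+(L',0)=D$ for some $L'>0$. A *Dirichlet solution* is a solution with $u(x_1+L',x_2)=zu(x)$ for some *multiplier* $z$ with $|z|=1$. It must be a limit, in the $H^1$-norm over one period, of smooth functions that have the same multiplier and vanish near $\partial D$.

**Lemma 2.2.** *Let $\Gamma^{(1)}\ne\Gamma^{(2)}$ have periods $L_1,L_2$ and lie in $\Pi=\{0\le x_2\le H\}$. Let $O$ be a component of $\Omega_1\cap\Omega_2$, and suppose that for distinct angles $\theta_s$*
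$$|u_1(\cdot\,;\theta_s)|=|u_2(\cdot\,;\theta_s)|\quad\text{in }O,\qquad s=1,\dots,N.\tag{2.1}$$
*After possibly exchanging the curves, there is a simply connected domain $D\subset\Omega_1\cap\Pi$ in which the $u_1(\cdot\,;\theta_s)$ are linearly independent Dirichlet solutions, and one of the following holds:*

- *Case (i), with $|D|\le HL_1$;*
- *Case (ii), with $L'\in L_1\mathbb N$ and area at most $HL_1$ per period $L'$.*

*If $O\not\subset\Pi$, then $D\cap O=\emptyset$.*

*Proof.* We may assume $O\ne\Omega_1$. Since $\partial O\subset\Gamma^{(1)}\cup\Gamma^{(2)}$, (2.1) shows that each $u=u_1(\cdot\,;\theta_s)$ vanishes on $\partial O$. Let $Y$ be the closure of the union of $\Gamma^{(1)}$ and all translates $\partial O+(jL_1,0)$, $j\in\mathbb Z$. Then $Y\subset\Pi$ is $L_1$-periodic and $u=0$ on $Y$. In particular, $Y$ has no interior points.

On the Riemann sphere, $O$ is a component of the complement of the continuum $\Gamma^{(1)}\cup\Gamma^{(2)}\cup\{\infty\}$, so its boundary is connected. This boundary cannot lie in a bounded arc of $\Gamma^{(2)}$, because an arc does not separate the sphere. It therefore contains $\infty$ or meets $\Gamma^{(1)}$. Hence $Y\cup\{\infty\}$ is connected, and every component of $\mathbb R^2\setminus Y$ is simply connected.

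Put $O'=O$ if $O\subset\Pi$, and $O'=\Omega_1\setminus\overline O$ otherwise. In the second case $O\supset\{x_2>H\}$. Moreover $O'$ is nonempty: some point of $\partial O$ lies in $\Omega_1$, hence on $\Gamma^{(2)}$, and it is a limit of points below $\Gamma^{(2)}$. In both cases $O'\subset\Omega_1\cap\Pi$ and $\partial O'\subset Y$.

Let $D$ be a component of $O'\setminus Y$. It is a component of $\mathbb R^2\setminus Y$, so its translates by multiples of $L_1$ are equal or disjoint. If they are all disjoint, we are in Case (i). Otherwise let $L'$ be the least positive multiple of $L_1$ that preserves $D$. In the respective cases, $D$ or $D/L'\mathbb Z$ embeds in $\Pi/L_1\mathbb Z$. This gives the area bounds.

Finally, $u_\delta=(1-\delta/|u|)_+u$ has compact support in $D$, respectively in $D/L'\mathbb Z$. Integrating over this set gives
$$\int|\nabla u_\delta|^2\le\operatorname{Re}\int\nabla u\cdot\nabla\overline{u_\delta}=k^2\int u\,\overline{u_\delta}\le k^2\int|u|^2 .$$
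Letting $\delta\to0$ shows that $u$ is a Dirichlet solution. Independence follows from Lemma 2.1. ∎

## 3. Wronskians of Dirichlet solutions

Write the quaternions as $\mathbb H=\mathbb C\oplus\mathbb C\mathbf j$, with $\mathbf jc=\bar c\,\mathbf j$ for $c\in\mathbb C$. For a square matrix $A$ over $\mathbb H$, the Study determinant $\operatorname{Sdet}A$ is the determinant of the associated complex matrix of twice the size [1]. It has the following properties.

- It is nonnegative and multiplicative.
- It equals $\prod|a_{rr}|^2$ if $A$ is triangular.
- It is at most the product of the squared lengths of the columns (Hadamard's inequality).
- For invertible $A$, $\ d\log\operatorname{Sdet}A=2\operatorname{Re}\operatorname{tr}(dA\,A^{-1})$.

### 3.1. The Dirac equation

Let $\zeta=\xi+i\eta$. For a real-analytic function $q$ with values in $\mathbb C\mathbf j$, consider
$$\partial_\eta\psi=i\,\partial_\xi\psi+q\psi .\tag{3.1}$$
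Its $\mathbb H$-valued solutions are real analytic and form a right vector space over $\mathbb H$. Linear combinations of solutions always have their coefficients on the right. Define
$$W=(\partial_\xi^{\,r-1}\psi_s)_{r,s=1}^n,\qquad \tau(\psi_1,\dots,\psi_n)=\operatorname{Sdet}W,\qquad \tau_j=\tau(\psi_1,\dots,\psi_j).$$

**Lemma 3.1.** *Let $\psi_1,\dots,\psi_n$ solve (3.1) in a domain.*

*(a) If they are independent, then no $\tau_j$ vanishes identically.*

*(b) $\Delta\log\tau_n\ge-|q|^2$ wherever $\tau_n>0$.*

*(c) If $\sigma$ is locally conformal, then the functions $\sigma'\cdot(\psi_s\circ\sigma)$ have Wronskian $|\sigma'|^{n(n+1)}\,\tau_n\circ\sigma$.*

*Proof.* Let $\chi$ be a solution without zeros. Put
$$b=(\partial_\xi\chi)\chi^{-1},\qquad c=(\partial_\eta\chi)\chi^{-1}=ib+q.$$
For a solution $\psi$, its Darboux transform is $\psi^+=\partial_\xi\psi-b\psi$. From (3.1),
$$\chi\,d(\chi^{-1}\psi)=d\zeta\,\psi^+ .\tag{3.2}$$
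Equating the mixed derivatives of $\chi^{-1}\psi$ shows that $\psi^+$ solves (3.1) with potential $q^+=q+e$, where $e=ib-bi\in\mathbb C\mathbf j$.

Equating the mixed derivatives of $\chi$ gives $\partial_\eta b=\partial_\xi c+cb-bc$. Also $\nabla\log|\chi|=(\operatorname{Re}b,\operatorname{Re}(ib))$. Hence
$$\Delta\log|\chi|=\operatorname{Re}(\partial_\xi b+i\partial_\eta b)=\operatorname{Re}\big(i(cb-bc)\big)=\operatorname{Re}(c\,\bar e).$$
The $\mathbb C\mathbf j$-part of $c$ is $q+e/2$. Therefore
$$\Delta\log|\chi|^2=|q^+|^2-|q|^2.\tag{3.3}$$

Now iterate. Set $\psi^{[1]}=\psi$ and $\chi_j=\psi_j^{[j]}$. Where $\chi_j\neq0$, set $\psi^{[j+1]}=\chi_j\partial_\xi(\chi_j^{-1}\psi^{[j]})$. Then $\psi^{[j]}$ equals $\partial_\xi^{j-1}\psi$ plus left multiples of lower derivatives, and $\psi_s^{[j]}=0$ for $j>s$. Row operations give
$$\tau_j=|\chi_1|^2\cdots|\chi_j|^2.\tag{3.4}$$

Suppose that $\chi_1,\dots,\chi_{j-1}$ have no zeros on a disc and that $\chi_j$ vanishes there. Repeated use of (3.2) shows that $\psi_j$ is a combination of $\psi_1,\dots,\psi_{j-1}$. This proves (a).

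If $\tau_n>0$ at a point, the solutions are independent, so all $\tau_j$ are positive on a dense open set. On that set the identities (3.3) telescope to $\Delta\log\tau_n=|q_n|^2-|q|^2$, where $q_n$ is the $n$-th transformed potential. Continuity gives (b).

For (c), the new functions solve (3.1) with potential $\sigma'\cdot(q\circ\sigma)$. By (3.2), $\chi_j$ is replaced by $(\sigma')^j(\chi_j\circ\sigma)$. Now use (3.4). ∎

The next lemma gives a Wronskian with a zero of high order and only polynomial growth along a line. Its proof uses the classical Pólya factorization of an ordinary differential operator.

**Lemma 3.2.** *Let $\psi_1,\dots,\psi_N$ solve (3.1) near $0$, with $\tau_j(0)>0$ for all $j$. Let $N\ge2$, $n=\lfloor N/2\rfloor$ and $m=N-n$. There are $n$ independent combinations of the $\psi_s$, and a constant $c_0>0$, such that their Wronskian $\tau_*$ satisfies*
$$\tau_*(\zeta)=c_0^2|\zeta|^{2nm}\big(1+O(|\zeta|)\big)\qquad(\zeta\to0).\tag{3.5}$$
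*Suppose in addition that the $\psi_s$ solve (3.1) near the real axis, and that $B=\sum_{j=1}^N\operatorname{osc}_{\mathbb R}\log\tau_j$ is finite, where $\operatorname{osc}=\sup-\inf$. Then*
$$\tau_*(\xi)\le c_0^2|\xi|^{2nm}e^{5nm+2nB}\qquad(\xi\in\mathbb R).\tag{3.6}$$

*Proof.* The matrix $(\psi_s^{[j]}(0))$ is triangular and invertible. So for $m<s\le N$ we can choose
$$\varphi_s\in\psi_s+\operatorname{span}(\psi_1,\dots,\psi_{s-1})\quad\text{with}\quad\varphi_s^{[j]}(0)=0\ \text{ for }j<s.$$
Let $\tau_*=\tau(\varphi_{m+1},\dots,\varphi_N)$.

The lowest homogeneous Taylor term of $\varphi_s$ satisfies $\partial_\eta=i\partial_\xi$. It is therefore $\zeta^{s-1}\chi_s(0)/(s-1)!$. Factoring the powers of $\zeta$ out of the rows and columns gives (3.5), with
$$c_0=\det\Big(\frac1{(m+t-r)!}\Big)_{r,t=0}^{n-1}\prod_{s>m}|\chi_s(0)|=\prod_{t=0}^{n-1}\frac{t!}{(m+t)!}\prod_{s>m}|\chi_s(0)|\ \ge\ N^{-nm}\prod_{s>m}|\chi_s(0)|.$$

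Fix $s$ and put $f_j=\chi_j^{-1}\varphi_s^{[j]}$ on the real axis. Then $f_s=1$, and for $j<s$,
$$f_j'=\chi_j^{-1}\chi_{j+1}f_{j+1},\qquad f_j(0)=0.$$
By (3.4), $\sum_j\operatorname{osc}_{\mathbb R}\log|\chi_j|\le B$. Integrating $s-j$ times gives
$$|\varphi_s^{[j]}(\xi)|\le\frac{|\xi|^{s-j}}{(s-j)!}\,\sup|\chi_j|\prod_{r=j}^{s-1}\frac{\sup|\chi_{r+1}|}{\inf|\chi_r|}\le|\chi_s(0)|\,e^{B+N}\Big(\frac{|\xi|}N\Big)^{s-j}.$$
In the last step we used $N^d/d!\le e^N$.

Since $\tau_*=\operatorname{Sdet}(\varphi_s^{[j]})_{j\le n,\,s>m}$, rescaling rows and columns and applying Hadamard's inequality yields
$$\tau_*(\xi)\le n^ne^{2n(B+N)}(|\xi|/N)^{2nm}\prod_{s>m}|\chi_s(0)|^2 .$$
Finally, $n\log n+2nN\le5nm$. This proves (3.6). ∎

### 3.2. Doubling the domain

We parametrize $D$ by a locally conformal map $\Phi:S\to D$ and reflect $S$ in its boundary. The result is a surface $\widehat S$ with a *seam* $\Sigma$.

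In Case (i), let $\Phi_0$ map the unit disc conformally onto $D$. Put
$$S=\{\eta>0\},\qquad\Phi(\zeta)=\Phi_0(e^{i\zeta}),\qquad\widehat S=\mathbb C,\qquad\Sigma=\{\eta=0\}.$$

In Case (ii), $D/L'\mathbb Z$ is an annulus of finite modulus. Hence there are $\ell>0$ and a conformal map $\Phi$ of $S=\{0<\eta<\pi\}$ onto $D$ with $\Phi(\zeta+\ell)=\Phi(\zeta)+L'$. Put
$$\widehat S=\mathbb C/2\pi i\mathbb Z,\qquad\Sigma=\{\eta\in\pi\mathbb Z\}.$$

For a Dirichlet solution $u$, let $w=u\circ\Phi$ and $g=\Phi'$ on $S$. Extend them by $w(\bar\zeta)=-w(\zeta)$ and $g(\bar\zeta)=\overline{g(\zeta)}$. On $\widehat S\setminus\Sigma$ define
$$q=kg\,\mathbf j,\qquad\rho=|q|^2=k^2|g|^2,\qquad\Psi_u=\partial_\eta w+i\partial_\xi w+qw .$$
Both $\rho$ and $|\Psi_u|^2$ are locally integrable on $\widehat S$. Off the seam, $g$ is holomorphic and $\Delta w=-\rho w$. Thus
$$(\partial_\eta-i\partial_\xi)\Psi_u=\Delta w+q(\partial_\eta w+i\partial_\xi w)=q\Psi_u ,$$
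so $\Psi_u$ solves (3.1) there. The next lemma shows that the inequality in Lemma 3.1(b) holds across the seam, however rough $\partial D$ is.

**Lemma 3.3.** *Let $v_1,\dots,v_N$ be Dirichlet solutions that are linearly independent over $\mathbb C$.*

*(a) The functions $\Psi_{v_1},\dots,\Psi_{v_N}$ are independent over $\mathbb H$ on $S$.*

*(b) Let $\tau$ be the Wronskian of $n$ independent combinations of them. Then $\log\tau\in L^1_{\rm loc}(\widehat S)$, and in the sense of distributions*
$$\Delta\log\tau\ge-\rho\quad\text{on }\widehat S.\tag{3.7}$$

*(c) In Case (ii), $\log\tau\le C\big(1+|\log\operatorname{dist}(\zeta,\Sigma)|\big)$ on $\widehat S\setminus\Sigma$.*

*Proof.* (a) A linear relation has the form $\Psi_u+\Psi_v\mathbf j=0$, where $u$ and $v$ are complex combinations of the $v_s$. In the original coordinates it reads
$$(\partial_2+i\partial_1)u=k\bar v,\qquad(\partial_2-i\partial_1)\bar v=-ku .$$
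The extensions of $u$ and $v$ by zero lie in $H^1_{\rm loc}(\mathbb R^2)$, so these equations hold in the whole plane. Then $u$ is an entire solution of the Helmholtz equation that vanishes on a set of positive measure. Hence $u=v=0$.

(c) Suppose that $g$ and the combinations $\psi_s$ have $L^2$-norm at most $C_0$ on a disc with centre $\zeta$ and radius $d\le1$ that misses $\Sigma$. Cauchy's estimates give $|g^{(r)}|\le Cd^{-r-1}$ on the concentric disc of half the radius. After rescaling, interior elliptic estimates for (3.1) give $|\partial_\xi^r\psi_s(\zeta)|\le Cd^{-r-1}$. Thus
$$\log\tau(\zeta)\le C(1+|\log d|),\qquad C=C(C_0,k,n).\tag{3.8}$$
In Case (ii) the $L^2$-norms over period cells are uniformly bounded, because the multipliers have modulus one. This proves (c).

(b) We use the following standard fact. Let $\tau\ge0$ and $P$ be continuous on a domain, and let $\log\tau+P$ be subharmonic where $\tau>0$. Then $\log\tau+P$ is subharmonic or identically $-\infty$. Together with Lemma 3.1, this proves (3.7) in $S$. It remains to prove (3.7) near a point of the seam, say $0$. This will also show that $\tau\not\equiv0$ on the reflected side, where the same fact then applies.

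*Step 1: smooth data.* Assume that $g$ and the functions $w$ are smooth up to the seam. On the seam $w=\partial_\xi w=0$, so $\Psi_u=\partial_\eta w$ has the same limit from both sides. Hence $W$ is continuous.

Differentiating (3.1) gives, on each side,
$$\partial_\eta W=i\,\partial_\xi W+TW,$$
where $T$ is lower triangular with diagonal entries $q$. Since $\operatorname{Re}q=0$, wherever $\tau>0$ we have
$$\partial_\eta\log\tau=2\operatorname{Re}\operatorname{tr}\big(i\,\partial_\xi W\,W^{-1}\big).$$
The right-hand side has the same limit from both sides. So $\log\tau$ is $C^1$ across the seam where $\tau>0$, and (3.7) holds there. The fact quoted above deals with the zeros of $\tau$.

*Step 2: approximation.* Let $U=(-r,r)\times(0,r)$. For small $r$ the area of $\Phi(U)$ is small, and the Faber–Krahn inequality gives
$$\int_U\rho|v|^2\le\tfrac12\int_U|\nabla v|^2\qquad\text{for }v\in H^1_0(U).\tag{3.9}$$
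Each of the finitely many functions $w$ lies in $H^1(U)\cap L^2(U,\rho)$ and has zero trace on $\eta=0$. Let $\kappa_\varepsilon=\min\{1,(\eta/\varepsilon-1)_+\}$. By Hardy's inequality and dominated convergence, $\kappa_\varepsilon w\to w$ in both spaces.

Put $U_\varepsilon=U\cap\{\eta>\varepsilon\}$. Let $w^\varepsilon\in\kappa_\varepsilon w+H_0^1(U_\varepsilon)$ solve $\Delta w^\varepsilon+\rho w^\varepsilon=0$ in $U_\varepsilon$. By (3.9), this solution exists, and its extension by zero converges to $w$ in both spaces.

The functions $w^\varepsilon(\cdot+i\varepsilon)$ and $g(\cdot+i\varepsilon)$ are smooth up to $\eta=0$. Reflect them, and form $\tau^\varepsilon$ and $\rho^\varepsilon$ on $Q=(-r/2,r/2)^2$, keeping the same quaternionic coefficients. Then $\rho^\varepsilon\to\rho$ in $L^1(Q)$, and $\tau^\varepsilon\to\tau$ locally uniformly off the seam.

Let $P^\varepsilon$ and $P$ be the convolutions of $\frac1{2\pi}\log|\zeta|$ with $\rho^\varepsilon1_Q$ and $\rho1_Q$. By Step 1, $f^\varepsilon=\log\tau^\varepsilon+P^\varepsilon$ is subharmonic in $Q$ for small $\varepsilon$. By (3.8), the positive parts of the $f^\varepsilon$ are bounded in $L^1(Q)$. The sub-mean value inequality then bounds the $f^\varepsilon$ from above, locally uniformly in $Q$.

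Off the seam, $f^\varepsilon\to\log\tau+P$, and this limit is finite somewhere. A locally bounded-above sequence of subharmonic functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function [9, Theorem 4.1.9]. Hence $\log\tau+P$ agrees almost everywhere with a subharmonic function. This is (3.7). ∎

## 4. Uniqueness with phased data

Assume (a) of Theorem 1.1. By analyticity, the two total fields agree on the whole line containing the segment. On that line the Rayleigh series are absolutely convergent, so their coefficients agree frequency by frequency. Since the horizontal frequency determines the vertical one, the fields agree above the line. They therefore agree in the component $O$ of $\Omega_1\cap\Omega_2$ that contains it, and (2.1) holds.

We now count Dirichlet solutions in the two cases of Lemma 2.2.

### 4.1. Case (i): a domain of finite area

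**Proposition 4.1.** *If a simply connected domain $D$ of finite area carries $N$ independent Dirichlet solutions, then*
$$N(N+1)\le\frac{k^2|D|}{2\pi}.$$

*Proof.* We may take the solutions real. Let $\tau$ be the Wronskian of the corresponding $N$ functions $\Psi_u$. It is $2\pi$-periodic in $\xi$. It is even in $\eta$, because for real $u$
$$\Psi_u(\bar\zeta)=(i\mathbf j)\Psi_u(\zeta)(i\mathbf j)^{-1}.$$
Let $M(\eta)$ and $r(\eta)$ be the means of $\log\tau$ and $\rho$ over $\xi$. Then $M''\ge-r$ by (3.7), and $\int_0^\infty r=k^2|D|/2\pi$.

Let $R$ be the even function with $R''=r$ and $R(0)=0$. Then $M+R$ is convex and even, hence bounded below. Therefore
$$M(\eta)\ge-C-\frac{k^2|D|}{2\pi}\,\eta\qquad(\eta>0).$$
On the other hand, Lemma 3.1(c) with $\sigma(\zeta)=e^{i\zeta}$ gives $\tau\le Ce^{-N(N+1)\eta}$ for $\eta\ge1$. Let $\eta\to\infty$. ∎

**Remark 4.1.** After doubling, Proposition 4.1 is the genus-zero Plücker inequality of [6, 14]. Nodal-domain arguments give multiplicity bounds that are linear in the index of the eigenvalue [8], and linear growth does occur for multiply connected domains [2].

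### 4.2. Case (ii): a periodic waveguide

Let $A$ be the area of $D$ per period $L'$, and put $a=k^2A$. On the torus $\mathbb T=\mathbb C/(\ell\mathbb Z+2\pi i\mathbb Z)$, the function $\rho$ has integral $2a$ and mean
$$\bar\rho=\frac a{\pi\ell}.$$
For each $\eta\in(0,\pi)$ we have $L'\le\int_0^\ell|\Phi'|\,d\xi$. The Cauchy–Schwarz inequality and integration in $\eta$ give $\pi L'^2\le\ell A$. Hence
$$\frac a\ell\le\frac1\pi\Big(\frac{kA}{L'}\Big)^2.\tag{4.1}$$

**Lemma 4.2.** *If $f\in L^1(\mathbb T)$ and $\Delta f=\mu$ is a signed measure of total variation $\|\mu\|$, then*
$$\int_0^{2\pi}\operatorname*{ess\,osc}_{\xi}f(\xi+i\eta)\,d\eta\le\frac{\ell}{6}\|\mu\|.$$

*Proof.* The function
$$G(\zeta)=\frac1{2\pi}\sum_{\nu\in\mathbb Z}\log\Big|1-e^{-2\pi(|\eta+2\pi\nu|+i\xi)/\ell}\Big|$$
satisfies $\Delta G=\delta_0(\zeta)-\ell^{-1}\delta_0(\eta)$ on $\mathbb T$. So $f-G*\mu$ depends only on $\eta$. The claim follows from
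$$\int_0^{2\pi}\sup_\xi|G|\,d\eta\le-\frac1{2\pi}\int_{\mathbb R}\log\big(1-e^{-2\pi|t|/\ell}\big)\,dt=\frac\ell{12}.\qquad∎$$

**Proposition 4.3.** *In Case (ii), let $v_1,\dots,v_N$ be independent Dirichlet solutions, with $N\ge2$.*

*(a) If all multipliers equal $1$, then $N^2\le1+2k^2A/\pi$.*

*(b) For arbitrary multipliers, $N\le4kA/L'+3k^2A$.*

*Proof.* Put $\psi_s=\Psi_{v_s}$, $n=\lfloor N/2\rfloor$ and $m=N-n$. If $z_s$ is the multiplier of $v_s$, then $\psi_s(\zeta+\ell)=\psi_s(\zeta)z_s$.

(a) Apply Lemma 3.2 at a point of $S$ where all $\tau_j$ are positive. The resulting $\tau_*$ is $\ell$-periodic. By (3.7), $\Delta\log\tau_*+\rho$ is a nonnegative measure on $\mathbb T$, and its total mass is $2a$. By (3.5), it has an atom of mass $4\pi nm$. Thus $nm\le a/2\pi$. Since $N^2\le4nm+1$, the claim follows.

(b) Now $\tau_*$ need not be periodic. We show that it grows only polynomially, whereas its zero forces exponential growth over a long distance.

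*Step 1: a good line.* Since $|z_s|=1$, each $\tau_j$ is $\ell$-periodic. By (3.7), $\Delta\log\tau_j$ has total variation at most $4a$ on $\mathbb T$. The same bound holds for $\Delta P_0$, where $P_0$ solves $\Delta P_0=\rho-\bar\rho$ on $\mathbb T$.

Off the seam, $P_0$ and the $\tau_j$ are continuous. By Lemma 4.2, there is a horizontal line off the seam on which
$$\operatorname{osc}P_0+\sum_{j=1}^N\operatorname{osc}\log\tau_j\le\frac{(N+1)a\ell}{3\pi}.\tag{4.2}$$
In particular, all $\tau_j$ are positive on this line. Translate the coordinate $\zeta$ so that the line is the real axis.

Take $\tau_*$ and $c_0$ from Lemma 3.2 and set
$$F=\log\tau_*-\log c_0^2+P_0-P_0(0).$$
By (3.7), $\Delta F\ge-\bar\rho$ on the cylinder $\widehat S$. On the seam we use the upper semicontinuous representative of $F$. By (3.6), (4.2) and $N+1\le3m$,
$$F(\xi)\le2nm\log|\xi|+nm(5+a\ell)\qquad(\xi\in\mathbb R).\tag{4.3}$$

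*Step 2: from the line to the cylinder.* By Lemma 3.3(c), the integrals of $F^+$ over unit discs are uniformly bounded. Since $\Delta F\ge-\bar\rho$, it follows that $F$ is bounded above.

Cut the cylinder along the real axis. In the strip $0\le\eta\le2\pi$, the function
$$F-\tfrac12\bar\rho\,\eta(2\pi-\eta)-2nm\log|\zeta+i|$$
is subharmonic and bounded above. By (4.3), it is at most $nm(5+a\ell)$ on both boundary lines. The Phragmén–Lindelöf principle gives
$$F\le2nm\log(|\xi|+8)+nm(5+a\ell)+\tfrac12\pi^2\bar\rho\qquad\text{on }\widehat S.\tag{4.4}$$

*Step 3: use of the zero.* Consider
$$F+\tfrac12\bar\rho\,\xi^2-2nm\log|2\sinh(\zeta/2)|.$$
This function is subharmonic on $\widehat S\setminus\{0\}$. By (3.5), it tends to $0$ at the origin, so it is subharmonic on all of $\widehat S$.

For $|\xi|=X\ge1$ we have $|2\sinh(\zeta/2)|\ge e^{(X-1)/2}$. The maximum principle on $|\xi|\le X$, together with (4.4), yields
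$$nm\big(X-6-a\ell-2\log(X+8)\big)\le\tfrac12\bar\rho\,(X^2+\pi^2).$$

Choose $X=4(a\ell+8)\ge32$. Then
$$6+a\ell\le X/4,\qquad 2\log(X+8)\le X/4,\qquad \pi^2\le X^2/100.$$
Hence $nm\le1.01\,\bar\rho X\le1.3\,(a^2+8a/\ell)$. Finally, $N^2\le\frac92nm$ for $N\ge2$. Using (4.1), we obtain
$$N^2\le6a^2+15(kA/L')^2,$$
which implies (b). ∎

**Remark 4.2.** A flat dispersion curve would give a Dirichlet solution for every multiplier. Proposition 4.3 therefore excludes flat dispersion curves in every waveguide of Case (ii), without the boundary regularity assumed in [15].

### 4.3. Proof of Theorems 1.1 and 1.2 for phased data

The argument uses only (2.1). Suppose that $\Gamma^{(1)}\ne\Gamma^{(2)}$, and take $D$ from Lemma 2.2.

In Case (i), Proposition 4.1 gives $N\le k^2HL/4\pi$. In Case (ii) we have $A\le HL$ and $A/L'\le H$. If $N\ge2$, Proposition 4.3(b) gives $N\le4kH+3k^2HL$. If $N=1$, the same bound holds, because Poincaré's inequality in the strip forces $kH\ge\pi$. Each case contradicts (1.3). This proves Theorem 1.1(a).

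For Theorem 1.2, apply Lemma 2.2 with $L_1=L_2=\Lambda$. All total fields are $\Lambda$-periodic. Propositions 4.1 and 4.3(a) give $N^2\le1+2k^2H\Lambda/\pi$, which contradicts (1.4).

To obtain the explicit set, let $\Lambda$ be the least multiple of $L$ for which $t=k\Lambda/\pi$ is at least $2kH+4$. Put $N=\lfloor\sqrt{1+2kHt}\rfloor+1$, so that (1.4) holds. Since $1+2kHt<(t-2)^2$, we have $N<t-1$. The interval $(-k,k)$ contains at least $t-1$ points of $(2\pi/\Lambda)\mathbb Z$, so $N$ admissible angles exist. Finally, $t<2kH+4+kL/\pi$ gives
$$1+2kHt\le(2kH+2)^2+2k^2HL/\pi .$$
Hence $N\le2kH+k\sqrt{2HL/\pi}+3$. ∎

### 4.4. Proof of Theorem 1.3

Call a periodic curve a *competitor* if it has the same data as $\Gamma$ for $\theta_1$. By Theorem 1.1, each competitor other than $\Gamma$ shares its data with $\Gamma$ for only finitely many angles. It suffices to show that there are countably many competitors.

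In some upper half-plane, the total field of a competitor equals $u=u(\cdot\,;\theta_1)$. Suppose first that $e^{-i\alpha x_1}u$ is independent of $x_1$ there. Then every competitor lies in the zero set of $e^{-i\beta x_2}+A_0e^{i\beta x_2}$, so it is one of countably many horizontal lines.

Otherwise, the periods of $e^{-i\alpha x_1}u$ in $x_1$ form a group $L_0\mathbb Z$. This group contains the periods of all competitors. Consider a competitor with upper domain $\widetilde\Omega$ and period $\Lambda\in L_0\mathbb N$, lying in $\{|x_2|<M\}$ with $M\in\mathbb N$. Let $\varepsilon=\varepsilon(k,\Lambda,M)>0$ be fixed below. Choose a connected set $K\subset\widetilde\Omega$ such that:

- $K$ is the union of $\{x_2\ge M\}$ and the $\Lambda$-translates of finitely many closed squares with rational vertices;
- $\widetilde\Omega\setminus K$ has area less than $\varepsilon$ per period.

There are only countably many triples $(\Lambda,M,K)$.

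Suppose that two different competitors have the same triple. Apply Lemma 2.2 to them, with $N=1$ and with $O$ the component that contains $K$. The resulting $D$ misses $K$, so its image in the cylinder $\mathbb R^2/\Lambda\mathbb Z$ has area less than $\varepsilon$.

Let $v$ be the modulus of the Dirichlet solution on this image, extended by zero. The Hölder and Sobolev inequalities on the part $|x_2|<M$ of the cylinder give
$$\|\nabla v\|_2^2\le k^2\|v\|_2^2\le k^2\varepsilon^{1/2}\|v\|_4^2\le C(\Lambda,M)\,k^2\varepsilon^{1/2}\|\nabla v\|_2^2 .$$
For $\varepsilon$ small enough this forces $v=0$, a contradiction. So each triple belongs to at most one competitor. ∎

## 5. Uniqueness with phaseless data

Assume (b) of Theorem 1.1. Let $O$ be a component of $\Omega_1\cap\Omega_2$ that meets $\mathcal D$. The functions
$$|u_1(\cdot\,;\theta_s)|^2-|u_2(\cdot\,;\theta_s)|^2$$
are real analytic in $O$ and vanish on an open subset. Hence (2.1) holds. Section 4.3 used nothing else, so Theorems 1.1 and 1.2 follow for phaseless data. ∎

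**Remark 5.1.** It is noted in [16, Section 5] that phase retrieval can be avoided when the two periods are known to be equal. Lemma 2.2 uses the period of only one curve at a time. For this reason, phase retrieval is not needed here for unknown periods either, and no angles have to be excluded.

## 6. Conclusion

At a fixed frequency, any $N>kH(4+3kL)$ incident directions determine a periodic Dirichlet curve of height at most $H$ and period at most $L$. This holds for phased and phaseless data, and it requires no regularity of the curve. The linear dependence on $H$ is optimal.

We have not found the exact threshold. The only lower bound obtained here is $2kH/\pi-2$, and we do not know whether the term $k^2HL$ in (1.3) is necessary. The natural remaining question is whether any $C(1+kH)$ directions suffice for every period. Theorem 1.2 gives this order for suitable equispaced directions when the period is known and $L\lesssim H$.

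The doubling in Lemma 3.3 relies on the Dirichlet condition and on two-dimensional conformal maps. Neumann, penetrable and biperiodic gratings are therefore not covered.
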